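\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ra}{\rightarrow}
\newcommand{\sm}{\setminus}

\numberwithin{equation}{section}

\begin{document}

\title{Components of bounded genus in fiber products of many coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all systems $f_1(x_1)=\dots=f_k(x_k)$ which have a component of bounded genus, where the $f_i$ are complex rational functions of arbitrary degrees, no two of them have a common left factor, and $k$ is sufficiently large. We also prove that a component of an arbitrary fiber product of coverings of curves has genus $0$ (resp., genus at most $1$) as soon as this holds for each of its projections to at most $14$ factors. Consequently, an irreducible affine curve is rational if its projections to at most $15$ coordinates are.
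\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsubsection*{The low genus problem}
Many questions about nonconstant rational functions $f_1,\dots,f_k\in\mC(x)$ lead to the curve
\begin{equation}\label{equ:system}
f_1(x_1)=f_2(x_2)=\dots=f_k(x_k),
\end{equation}
and depend on whether this curve has an irreducible component of genus $0$ or $1$. A component of genus $0$ exists precisely when the $f_i$ have a common composite $f_1\circ u_1=\dots=f_k\circ u_k$ with nonconstant $u_i\in\mC(x)$. By Picard's theorem, a component of genus at most $1$ exists precisely when \eqref{equ:system} can be solved in nonconstant meromorphic functions on $\mC$. When the $f_i$ have algebraic coefficients, the latter condition is equivalent, by Faltings' theorem \cite{Fal}, to the existence of infinitely many solutions in some number field. The problem of finding the functions for which such a component exists is known as the \emph{low genus problem}, see \cite{Pak3}.

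Its study began with Ritt \cite{Ritt}, who found all pairs of polynomials with a common polynomial composite. Continuing work of Fried \cite{Fried}, Bilu and Tichy \cite{BT} found the pairs of polynomials for which \eqref{equ:system} has a genus $0$ component with at most two points at infinity, and Avanzi and Zannier \cite{AZ} treated genus $1$ for pairs of polynomials of coprime degrees. For pairs of rational functions, Pakovich \cite{Pak1,Pak3} showed that if \eqref{equ:system} is irreducible of bounded genus, and $\deg f_2$ is large compared to $\deg f_1$, then the Galois closure of $f_1$ has genus at most $1$. Irreducibility is a serious restriction here, since deciding when it holds is difficult already for two polynomials \cite{BKN}. Systems with more than two functions arise in the simultaneous rationalization of algebraic functions. Besier--Festi \cite{BF} and Festi--Hochenegger \cite{FH} study this question for square roots, and the latter paper raises the problem of passing to extensions of arbitrary degree.

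In this paper we solve the low genus problem for pairwise coprime functions when their number is large. Here two rational functions are \emph{coprime} if they cannot be written as $u\circ v_1$ and $u\circ v_2$ with $u,v_1,v_2\in\mC(x)$ and $\deg u\geq 2$. For instance, two indecomposable functions are coprime unless they differ by a linear fractional change of variable. Nothing is assumed about the degrees or the monodromy groups of the $f_i$, nor about the irreducibility of \eqref{equ:system}. Let $T_n$ denote the Chebyshev polynomial, so that $T_n((z+z^{-1})/2)=(z^n+z^{-n})/2$.

\begin{thm}\label{thm:rational}
For every integer $g\geq 1$ there is a constant $N_g$ with the following property. Let $f_1,\dots,f_k\in\mC(x)$ be pairwise coprime functions of degree at least $2$, with $k\geq N_g$, such that \eqref{equ:system} has a component of genus at most $g$. Then, after renumbering the $f_i$ and replacing them by $\mu\circ f_i\circ\nu_i$ for linear fractionals $\mu,\nu_1,\dots,\nu_k$, one of the following holds:
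\begin{enumerate}
\item $f_i=x^{n_i}$ for $i<k$, and $f_k=x^rR(x)^n$, where $r\in\mZ$, $R\in\mC(x)$, and $n$ is a positive common multiple of the $n_i$.
\item $f_i=\pm T_{n_i}$ or $f_i=(x^{n_i}+x^{-n_i})/2$ for each $i<k$, and $\alpha+2\beta=4$. Here $\alpha$ is the number of points in $f_k^{-1}(\{1,-1\})$ at which $f_k$ has odd multiplicity, $n$ is a positive common multiple of the $n_i$, and $\beta$ is the number of poles of $f_k$ whose order is not divisible by $n$.
\item There are a curve $E$ of genus $1$, a finite group $\Gamma$ of automorphisms of $E$, and subgroups $\Gamma_i\leq\Gamma$, such that $f_i$ is the projection $E/\Gamma_i\ra E/\Gamma$ for all $i\leq k$.
\end{enumerate}
Conversely, in each of these cases every component of \eqref{equ:system} has genus at most $1$.
\end{thm}

The functions in (3) are the Latt\`es maps and their relatives, see \cite{Pak2}. In cases (1) and (2) the function $f_k$ depends on arbitrarily many parameters, and its monodromy group can be a full symmetric group. However, there is room for only one such function.

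\begin{rem}\label{rem:irreducible}
The constant $N_g$ is effectively computable but very large. If \eqref{equ:system} is irreducible, as it is when the degrees of the $f_i$ are pairwise coprime, then for $g=1$ it suffices to assume $k\geq 15$. Some lower bound on $k$ is needed, by Example \ref{exam:Klein}. Our results do not settle the low genus problem for small $k$, and in particular for $k=2$.
\end{rem}

Together with Faltings' theorem, Theorem \ref{thm:rational} limits the overlaps among value sets, by a constant which depends neither on the field nor on the degrees.

\begin{cor}\label{cor:values}
Let $F\subset\mC$ be a number field, and let $f_1,\dots,f_k\in F(x)$, $k\geq N_1$, be pairwise coprime functions of degree at least $2$. Then $f_1(F)\cap\dots\cap f_k(F)$ is finite, unless the $f_i$ are as in \textup{(1)--(3)} over $\mC$. In particular, it is finite if two of the $f_i$ have nonsolvable monodromy group.
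\end{cor}

\subsubsection*{Main results}
The curve \eqref{equ:system} is the fiber product of the maps $f_i\colon\mP^1\ra\mP^1$, and we work throughout with coverings $f_i\colon X_i\ra Y$ of arbitrary curves. Two such coverings are \emph{coprime} if there is no covering of $Y$ of degree at least $2$ through which both factor. For $g\geq 0$, let $h_g$ be the least positive integer $h$ such that
\begin{equation}\label{equ:hg}
2^{h+1}>336\,(4h+5)\max\{g,1\}.
\end{equation}
Thus $h_0=h_1=14$, and $h_g=\log_2 g+O(\log\log g)$ as $g\to\infty$.

\begin{thm}\label{thm:coverings}
Let $g\geq 1$, and let $f_i\colon X_i\ra Y$, $1\leq i\leq k$, be coverings of degree at least $2$ whose fiber product has a component of genus at most $g$. Assume either that the $f_i$ are pairwise coprime and $k\geq N_g$, or that their fiber product is irreducible and $k>h_g$. Then, after renumbering, there is a Galois covering $Z\ra Y$ which factors through $f_1,\dots,f_{k-1}$, such that the components of $Z\times_Y X_k$ have genus at most $1$. In particular, every component of the fiber product of $f_1,\dots,f_k$ has genus at most $1$.
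\end{thm}

Our second main result places no condition at all on the coverings. In the manner of Helly's theorem on convex sets, it says that a bound on the genus of a given component can be tested on boundedly many factors at a time.

\begin{thm}\label{thm:Helly}
Let $g\geq 0$, and let $X$ be a component of the fiber product of coverings $f_i\colon X_i\ra Y$, $1\leq i\leq k$. If the image of $X$ in $\prod_{i\in I}X_i$ has genus at most $g$ for every nonempty $I\subseteq\{1,\dots,k\}$ with $\abs I\leq h_g$, then $X$ has genus at most $g$.
\end{thm}

The growth of $h_g$ is asymptotically optimal, and for $g=0,1$ the number $14$ cannot be replaced by $3$, see Section \ref{sec:examples}. We do not know the optimal value in these two cases.

Every irreducible curve in $\mathbb{A}^k$ on which $x_1$ is nonconstant is birational to a component of the fiber product, over the $x_1$-line, of its projections to the $(x_1,x_i)$-planes. Hence Theorem \ref{thm:Helly} gives the following converse to L\"uroth's theorem, in which a point is regarded as rational.

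\begin{cor}\label{cor:curves}
An irreducible curve in $\mathbb{A}^k_{\mC}$ has genus at most $g$ if and only if all of its projections to at most $h_g+1$ coordinates do. In particular, it is rational if and only if all of its projections to at most $15$ coordinates are rational.
\end{cor}

\subsubsection*{About the proof}
The classification of finite simple groups is not used. Write $X=W/U$ and $X_i=W/H_i$, where $W\ra Y$ is a Galois covering with group $G$ and $U=\bigcap H_i$. If $X$ has small genus then the maps $X\ra X_i$ have little ramification, so that the ramification indices of the different $f_i$ nearly match. For the fiber square of a covering with alternating or symmetric monodromy, this principle is used by Neftin and Zieve \cite[\S7]{NZ}, following Do and Zieve, to show that the covering is ramified almost as a Galois covering is. Their count uses the transitivity of $G$ on pairs of sheets. In our setting nothing is known about the orbits of $G$ on pairs.

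We use instead an isoperimetric inequality which is valid in every finite group. Let $\tau$ belong to an inertia group, and view its fixed points on $G/U$ as a subset of $G$. The lack of ramification in $X\ra X_i$ means that, on average over $\tau$, this subset is almost invariant under right multiplication by $H_i$. A lemma from additive combinatorics, due to Erd\H os--Heilbronn \cite{EH} and Olson \cite{Ol1}, then forces either the subset or its complement to be small. On the other hand, if a Galois quotient of $W$ has genus at least $2$, then Hurwitz's bound $84(g-1)$ provides inertia elements which have many fixed points and act nontrivially on this quotient. This use of Hurwitz's bound is familiar from Guralnick--Thompson \cite{GT} and Guralnick \cite{Gur}, and for fiber products from Pakovich \cite{Pak3}.

We show that the two statements are incompatible when there are many subgroups $H_i$. In Theorem \ref{thm:Helly} the genus of $X$ is not known in advance, and we first bound it by applying Castelnuovo's inequality to intersections of subgroups, as is done in \cite[\S8]{NZ}.

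In Section \ref{sec:reduction} the above theorems are deduced from two statements about subgroups, Theorems \ref{thm:coprime} and \ref{thm:irredundant}. The isoperimetric inequality is established in Section \ref{sec:iso}. Theorem \ref{thm:irredundant} is proved in Section \ref{sec:irredundant}, and Theorem \ref{thm:coprime} in Sections \ref{sec:maximal} and \ref{sec:proof}. Section \ref{sec:examples} contains the examples.

\section{Preliminaries and notation}

\subsection{Fixed points and genera}\label{sec:prelim}
A \emph{covering} is a nonconstant morphism of irreducible smooth projective curves over $\mC$. Components of fiber products are identified with their normalizations, and genus means geometric genus.

Let $W\ra Y$ be a Galois covering with group $G$. For $H\leq G$, let $g_H$ be the genus of $W/H$, put
\[
e(H):=\abs H\,(2g_H-2),
\]
and let $H^\circ$ be the largest normal subgroup of $G$ contained in $H$. Thus $W/H^\circ\ra Y$ is the Galois closure of $W/H\ra Y$. For $1\neq\tau\in G$, let $\varphi(\tau)$ be the number of fixed points of $\tau$ on $W$, and put $\varphi(1):=0$. Then $\varphi$ is a class function. For $\cT\subseteq G$ we write $\varphi(\cT):=\sum_{\tau\in\cT}\varphi(\tau)$.

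The Riemann--Hurwitz formula for $W\ra W/H$ reads $e(1)=e(H)+\varphi(H)$. Hence
\begin{equation}\label{equ:RH}
\varphi(H\sm U)=e(U)-e(H)\qquad\text{for }U\leq H\leq G.
\end{equation}
In particular $e(U)\geq e(H)$. If moreover $g_U\leq g$ with $g\geq 1$, then
\begin{equation}\label{equ:RH-bound}
\varphi(H\sm U)\leq(2g-2)\abs U+2\abs H\leq 2g\abs H.
\end{equation}

\begin{lem}\label{lem:Hurwitz}
Let $M$ be a normal subgroup of $G$.
\begin{enumerate}
\item If $g_M\geq 2$, then $e(M)\geq\abs G/42$, and $\varphi(U\sm M)\geq\abs G/42-e(U)$ for every $U\leq G$.
\item If $g_M\leq 1$, then $\varphi(V\sm M)\leq 2\abs V$ for every $M\leq V\leq G$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G/M$ acts faithfully on $W/M$. If $g_M\geq 2$, then $[G:M]\leq 84(g_M-1)$ by Hurwitz's theorem, which is the first assertion. The second follows since $\varphi(U\sm M)=e(U\cap M)-e(U)\geq e(M)-e(U)$. In (2) we have $\varphi(V\sm M)=e(M)-e(V)$, where $e(M)\leq 0$ and $e(V)\geq-2\abs V$.
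\end{proof}

\begin{rem}\label{rem:low-genus}
We shall use the following classical facts about a finite group $\Gamma$ of automorphisms of a curve $Z$ of genus at most $1$.

(1) If $Z$ has genus $0$, then $\Gamma$ is cyclic, dihedral, $A_4$, $S_4$, or $A_5$. In the first two cases $Z\ra Z/\Gamma$ is given in suitable coordinates by $z^n$ and $(z^n+z^{-n})/2$, respectively.

(2) If $Z$ has genus $1$ and an origin is chosen, then every element of $\Gamma$ has the form $z\mapsto\zeta z+a$, where the \emph{linear part} $\zeta$ is a root of unity of order $1,2,3,4$, or $6$. If $\zeta\neq 1$ then this element has a fixed point and has the same order as $\zeta$. The quotient $Z/\Gamma$ has genus $0$ if and only if $\Gamma$ contains such an element.

(3) In both cases $Z\ra Z/\Gamma$ has at most four branch points. If $\abs\Gamma>60$, then $\Gamma$ has an abelian normal subgroup of index at most $6$ which is generated by two elements.
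\end{rem}

\subsection{Setup}\label{sec:setup}
Let $W\ra Y$ be a Galois covering with group $G$, and let $H_1,\dots,H_k\leq G$. We put
\[
H_I:=\bigcap_{i\in I}H_i,\qquad U:=\bigcap_{i=1}^kH_i,\qquad K_i:=\bigcap_{j\neq i}H_j.
\]
A component $X$ of the fiber product of coverings $f_i\colon X_i\ra Y$ gives rise to such data: we take for $W\ra Y$ the Galois closure of $X\ra Y$, and define $H_i$ by $X_i=W/H_i$. Then $X=W/U$, and the image of $X$ in $\prod_{i\in I}X_i$ is birational to $W/H_I$. The fiber product is irreducible if and only if $G$ is transitive on $\prod_iG/H_i$. The coverings $f_i$ and $f_j$ are coprime if and only if no proper subgroup of $G$ contains both $H_i$ and a conjugate of $H_j$, and then we also call $H_i$ and $H_j$ coprime.

\begin{defn}\label{def:standard}
The tuple $(H_1,\dots,H_k)$ is \emph{standard} if, after renumbering, the normal subgroup $M:=(H_1\cap\dots\cap H_{k-1})^\circ$ satisfies
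\[
g_{M\cap H_k}\leq 1\qquad\text{and}\qquad[H_k:M\cap H_k]>60.
\]
\end{defn}

In this case $g_M\leq 1$ and $g_U\leq 1$, since both $M$ and $U$ contain $M\cap H_k$.

\section{Reduction to genera of intersections of subgroups}\label{sec:reduction}

We use Setup \ref{sec:setup}. The results of the introduction follow from the next two theorems.

\begin{thm}\label{thm:coprime}
For every $g\geq 1$ there is a constant $N_g$ with the following property. If $H_1,\dots,H_k$ are pairwise coprime proper subgroups of $G$, with $k\geq N_g$ and $g_U\leq g$, then $(H_1,\dots,H_k)$ is standard.
\end{thm}

\begin{thm}\label{thm:irredundant}
Let $g\geq 1$ and $k>h_g$. Assume that $K_1,\dots,K_k$ generate $G$, and that $K_i\neq U$ and $g_{K_i}\leq g$ for all $i$. Then $(H_1,\dots,H_k)$ is standard.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:coverings} assuming Theorems \ref{thm:coprime} and \ref{thm:irredundant}]
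Consider the tuple $(H_1,\dots,H_k)$ attached to a component of genus at most $g$. In the coprime case it is standard by Theorem \ref{thm:coprime}. In the irreducible case $[K_i:U]=[G:H_i]\geq 2$ and $[G:U]=\prod_i[K_i:U]$, so that $G=K_1\cdots K_k$ by Lemma \ref{lem:product} below. Since $g_{K_i}\leq g_U\leq g$, the tuple is standard by Theorem \ref{thm:irredundant}.

Let $M$ be as in Definition \ref{def:standard}, and put $Z:=W/M$ and $Z':=W/(M\cap H_k)$. Then $Z\ra Y$ is Galois and factors through $f_1,\dots,f_{k-1}$. As it is Galois, all components of $Z\times_YX_k$ are isomorphic to $Z'$, and every component of the fiber product of $f_1,\dots,f_k$ is dominated by one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational} and Remark \ref{rem:irreducible}]
Keep the notation of the preceding proof, with $X_i=Y=\mP^1$. The group $\Gamma':=H_k/(M\cap H_k)$ of the Galois covering $Z'\ra X_k$ is a subgroup of $\Gamma:=G/M$ of order greater than $60$, and each of its inertia groups lies in an inertia group of $Z\ra Y$. By Abhyankar's lemma \cite[Theorem 3.9.1]{Stich}, a point $Q$ of $X_k$ is a branch point of $Z'\ra X_k$ if and only if the multiplicity of $f_k$ at $Q$ is not divisible by the ramification index of $Z\ra Y$ over $f_k(Q)$.

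\smallskip
\noindent{\bf Case 1}: $Z$ has genus $1$. For suitable origins, $Z'\ra Z$ is an isogeny, say of degree $m$, and the multiplication map $[m]\colon Z\ra Z$ factors through it. Every automorphism $z\mapsto\zeta z+a$ lifts through $[m]$. Hence the composition of $[m]$ with $Z\ra Y$ is Galois. It factors through all the $f_i$, so (3) holds.

\smallskip
\noindent{\bf Case 2}: $Z$ has genus $0$ and $\Gamma$ is cyclic. We may assume that $Z\ra Y$ is $z^n$, and that $f_i=x^{n_i}$ with $n_i\mid n$ for $i<k$. A cyclic group of order greater than $6$ acts on a curve of genus $1$ by translations. Since $Z'/\Gamma'=\mP^1$, it follows that $Z'$ has genus $0$. Thus $Z'\ra X_k$ has two branch points, which we move to $0$ and $\infty$. All other zeros and poles of $f_k$ have order divisible by $n$, so (1) holds.

\smallskip
\noindent{\bf Case 3}: $Z$ has genus $0$ and $\Gamma$ is not cyclic. As $\abs\Gamma>60$, the group $\Gamma$ is dihedral, and we may assume that $Z\ra Y$ is $(z^n+z^{-n})/2$. Let $C\leq\Gamma$ be the group of rotations. The quotient of $Z$ by the subgroup of index $m$ in $C$ has the coordinate $w=z^{n/m}$, and maps to $Y$ by $(w^m+w^{-m})/2$. A reflection acts on this quotient by $w\mapsto\xi^2/w$ with $\xi^m=\pm1$, and the further quotient by this reflection maps to $Y$ by $\xi^mT_m$. Hence $f_1,\dots,f_{k-1}$ are as in (2).

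The inertia groups of $Z\ra Y$ over $\infty$ equal $C$, while those over $\pm1$ have order $2$ and meet $C$ trivially. So $Z'\ra X_k$ has $\beta$ branch points with inertia in $C':=C\cap\Gamma'$, and $\alpha$ further branch points, with inertia of order $2$. Note that $C'$ is cyclic of order greater than $30$. If $Z'$ has genus $1$, then $C'$ consists of translations, so that $\beta=0$, and $\alpha=4$ by Riemann--Hurwitz. If $Z'$ has genus $0$, then $(\alpha,\beta)=(0,2)$ when $\Gamma'=C'$, and $(\alpha,\beta)=(2,1)$ when $\Gamma'$ is dihedral. Thus (2) holds.

\smallskip
Conversely, in cases (1), (2), and (3), let $Z\ra Y$ be $z^n$, $(z^n+z^{-n})/2$, and $E\ra E/\Gamma$, respectively. It suffices to show that a component $Z'$ of $Z\times_YX_k$ has genus at most $1$. In case (1), $Z'\ra X_k$ has at most two branch points. In case (2), Riemann--Hurwitz bounds $2g_{Z'}-2$ by a positive multiple of $-2+\alpha/2+\beta=0$. In case (3), $Z'=E$.
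\end{proof}

To separate genus $0$ from genus $1$ in Theorem \ref{thm:Helly}, we need the following form of the Helly property of cosets in abelian groups, cf.\ \cite{DS}. An \emph{affine combination} is a linear combination with integer coefficients whose sum is $1$.

\begin{lem}\label{lem:affine}
Let $b_1,b_2,b_3,b_4$ be elements of a finite abelian group $B$ which is generated by two elements. Then some $b\in B$ is an affine combination of every three of them.
\end{lem}

\begin{proof}
By the Chinese remainder theorem we may assume that $B$ is a $p$-group, and by translating we may assume that $b_4=0$. The subgroup $\langle b_1,b_2,b_3\rangle$ can be generated by two elements, so by Burnside's basis theorem some $b_i$ with $i\leq 3$ lies in the subgroup generated by the other two. Then $b:=b_i$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Helly} assuming Theorem \ref{thm:irredundant}]
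Take a counterexample with $k$ minimal. Then $k>h_g$ and $g_{K_i}\leq g<g_U$ for all $i$, so that $K_i\neq U$. Replacing $G$ by $\langle K_1,\dots,K_k\rangle$, and each $H_i$ by its intersection with this group, changes neither $U$ nor the $K_i$. After this replacement the tuple is standard, by Theorem \ref{thm:irredundant} applied with $\max\{g,1\}$. In particular $g_U\leq 1$, which is a contradiction unless $g=0$ and $g_U=1$.

In the remaining case $Z':=W/(M\cap H_k)$ has genus $1$, and $H_k$ acts on $Z'$ with kernel $M\cap H_k\leq U$. For $i<k$ we have $U\leq K_i\leq H_k$ and $g_{K_i}=0$. So by Remark \ref{rem:low-genus}.(2), $K_i$ contains an element $\sigma_i$ whose linear part is $-1$ or a fixed primitive cube root of unity. Since $k-1\geq 14$, we may assume that $\sigma_1,\dots,\sigma_4$ have the same linear part $\zeta$, say $\sigma_i(z)=\zeta z+a_i$.

The element $\sigma_i\sigma_j^{-1}$ acts as translation by $a_i-a_j$. Hence the points $a_i-a_4$ generate a finite subgroup of $Z'$, and Lemma \ref{lem:affine} gives a point $a$ which is an affine combination of every three of $a_1,\dots,a_4$. The automorphism $z\mapsto\zeta z+a$ is then induced by an element of the group generated by any three of $\sigma_1,\dots,\sigma_4$. For each $j$, the group $H_j\cap H_k$ contains at least three of these four elements, and it contains the kernel of the action. So this automorphism is induced by an element of $U$. Thus $g_U=0$, a contradiction.
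\end{proof}

\section{An isoperimetric inequality for ramification}\label{sec:iso}

Let $W\ra Y$ be a Galois covering with group $G$, and fix $U\leq G$. For $\tau\in G$ and $H\leq G$, put
\[
A_H(\tau):=\{x\in G: x^{-1}\tau x\in H\},\qquad s(\tau):=\abs{G\sm A_U(\tau)}.
\]
Thus $A_H(\tau)$ is the union of the cosets $xH$ which are fixed by $\tau$, and $s(\tau)/\abs U$ is the number of points of $G/U$ which are moved by $\tau$. If $U\leq H$, then every coset $xH$ moved by $\tau$ is disjoint from $A_U(\tau)$, so that
\begin{equation}\label{equ:support}
s(\tau)\geq\abs H\qquad\text{for }\tau\notin H^\circ.
\end{equation}
The following proposition is the main tool of the paper.

\begin{prop}\label{prop:key}
Let $L_1,\dots,L_t$ be subgroups which contain $U$ and generate $G$, and let $P:=L_1L_2\cdots L_t$ be their product set. Then for every union $\cT$ of conjugacy classes of $G$,
\[
\sum_{\tau\in\cT\cap U}\frac{\varphi(\tau)}{\abs G}\min\Bigl\{s(\tau),\frac{\abs P}2\Bigr\}\leq 2\sum_{i=1}^t\varphi\bigl((\cT\cap L_i)\sm U\bigr).
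\]
\end{prop}

We use Olson's theorem \cite{Ol2}: if $P$ is a generating subset of a finite group $G$ with $1\in P$, then
\begin{equation}\label{equ:Olson}
\abs{BP}\geq\min\{\abs G,\ \abs B+\abs P/2\}\qquad\text{for every nonempty }B\subseteq G.
\end{equation}
The next lemma is essentially contained in \cite{Ol1}, and its method goes back to \cite{EH}. We include a proof of the form we need.

\begin{lem}\label{lem:Olson}
Let $P$ be a generating subset of a finite group $G$ with $1\in P$, and let $A\subseteq G$. Then some $x\in P$ satisfies
\[
\abs{Ax\sm A}\geq\tfrac12\min\bigl\{\abs A,\ \abs{G\sm A},\ \abs P/2\bigr\}.
\]
\end{lem}

\begin{proof}
Put $\lambda(x):=\abs{Ax\sm A}$, and note that $\lambda(xy)\leq\lambda(x)+\lambda(y)$. Since $\lambda$ does not change when $A$ is replaced by its complement, we may assume $0<a:=\abs A\leq\abs G/2$. As $\sum_{x\in G}\abs{Ax\cap A}=a^2$, the sum of $\lambda$ over any $2a$ distinct elements of $G$ is at least $a^2$. Put $p:=\abs P$ and $\lambda_0:=\max_{x\in P}\lambda(x)$. If $2a\leq p$, it follows that $\lambda_0\geq a/2$.

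Assume $2a>p$. By \eqref{equ:Olson}, $\abs{P^r}\geq\min\{\abs G,(r+1)p/2\}$ for all $r\geq 1$. List the elements of $G$, starting with those of $P$, then those of $P^2\sm P$, and so on. For $i>p$, the $i$-th element lies in $P^r$ with $r=\lceil 2i/p\rceil-1\leq(2i-1)/p$. Summing $\lambda$ over the first $2a$ elements gives
\[
a^2\leq\lambda_0\Bigl(p+\sum_{i=p+1}^{2a}\frac{2i-1}p\Bigr)=\frac{4a^2\lambda_0}p,
\]
so that $\lambda_0\geq p/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $\tau\in G$ and put $A:=A_U(\tau)$. For $x\in L_i$, both $A$ and $Ax$ lie in $A_{L_i}(\tau)$, so that $\abs{Ax\sm A}\leq\abs{A_{L_i}(\tau)}-\abs A$. Since $x\mapsto\abs{Ax\sm A}$ is subadditive, Lemma \ref{lem:Olson} gives
\begin{equation}\label{equ:one-tau}
\sum_{i=1}^t\bigl(\abs{A_{L_i}(\tau)}-\abs{A}\bigr)\geq\frac12\min\Bigl\{\abs A,s(\tau),\frac{\abs P}2\Bigr\}\geq\frac{\abs{A}}{2\abs G}\min\Bigl\{s(\tau),\frac{\abs P}2\Bigr\}.
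\end{equation}
For every class function $c$ on $G$ and every $H\leq G$, one has
\begin{equation}\label{equ:average}
\sum_{\tau\in G}c(\tau)\abs{A_H(\tau)}=\sum_{x\in G}\ \sum_{\tau\in xHx^{-1}}c(\tau)=\abs G\sum_{\tau\in H}c(\tau).
\end{equation}
Multiply \eqref{equ:one-tau} by $\varphi(\tau)$ and sum over $\tau\in\cT$. As $\varphi$, $s$, and the characteristic function of $\cT$ are class functions, \eqref{equ:average} turns the result into
\[
\abs G\sum_{i=1}^t\varphi\bigl((\cT\cap L_i)\sm U\bigr)\geq\frac12\sum_{\tau\in\cT\cap U}\varphi(\tau)\min\Bigl\{s(\tau),\frac{\abs P}2\Bigr\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:irredundant}}\label{sec:irredundant}

Proposition \ref{prop:key} will show that the subgroup $M$ of Definition \ref{def:standard} has $g_M\leq 1$. To pass from $M$ to $M\cap H_k$ we use the following lemma, which is an instance of the fixed point ratio argument of \cite{Gur}.

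\begin{lem}\label{lem:lifting}
Let $V,H\leq G$, and put $M:=V^\circ$ and $U:=V\cap H$. If $g_M\leq 1$ and $[H:U]>84g_U+936$, then $g_{M\cap H}\leq 1$.
\end{lem}

\begin{proof}
We first claim that every $\tau\in G\sm M$ with $\varphi(\tau)>0$ fixes at most $12$ points of $G/V$. For this we may replace $W$ by $W/M$, and so assume that $M=1$ and that $W$ has genus at most $1$. Let $z\in W$ be a fixed point of $\tau$, and let $J\leq G$ be its stabilizer, which is cyclic. If $\abs J>6$, then by Remark \ref{rem:low-genus} the group $G$ is cyclic or dihedral and $J$ consists of rotations. Then $\langle\tau\rangle$ is normal in $G$, and since $V^\circ=1$ it has no fixed point on $G/V$. Suppose $\abs J\leq 6$. If $\tau$ fixes $xV$, then the image of $x^{-1}z$ in $W/V$ is a branch point of $W\ra W/V$. There are at most four such branch points, and two cosets which give the same one lie in the same $J$-orbit. The $J$-orbit of a coset fixed by $\tau$ has length at most $\abs J/2\leq 3$, and the claim follows.

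Put $m:=[H:U]$ and $M':=M\cap H=M\cap U$. Since the $H$-set $H/U$ embeds in $G/V$, the claim and \eqref{equ:average}, applied to the group $H$, give $m\,\varphi(U\sm M')\leq 12\,\varphi(H\sm M')$. By \eqref{equ:RH} this yields
\[
m\,e(M')-(2g_U-2)\abs H\leq 12\bigl(e(M')+2\abs H\bigr),
\]
that is, $(m-12)\,e(M')\leq(2g_U+22)\abs H$. If $g_{M'}\geq 2$, then $e(M')\geq\abs H/42$ by Lemma \ref{lem:Hurwitz}.(1) applied to $H$, whence $m\leq 84g_U+936$, contrary to assumption.
\end{proof}

For the rest of this section we use Setup \ref{sec:setup}, and put $d_i:=[K_i:U]$.

\begin{lem}\label{lem:product}
If $i_1,\dots,i_r$ are distinct, then $\abs{K_{i_1}\cdots K_{i_r}}\geq d_{i_1}\cdots d_{i_r}\abs U$.
\end{lem}

\begin{proof}
This is clear for $r=1$. For $r>1$, put $j:=i_r$ and $P:=K_{i_1}\cdots K_{i_{r-1}}$. Then $P\subseteq H_j$ and $H_j\cap K_j=U$. So as $x$ runs over representatives for the cosets $Ux$ in $K_j$, the sets $Px$ lie in distinct cosets $H_jx$. Hence $\abs{PK_j}\geq d_j\abs P$, and the claim follows by induction.
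\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irredundant}]
Number the subgroups so that $2\leq d_1\leq\dots\leq d_k$. Since $2^k/(4k+1)$ increases with $k$, the assumption $k>h_g$ and \eqref{equ:hg} give $k\geq 15$ and
\begin{equation}\label{equ:k-large}
2^{k-3}>42\,(4k+1)g.
\end{equation}

{\bf Step I:} {\it Bounding the ramification of $W/U\ra W/K_i$.}
For $i\neq j$ we have $K_i\cap K_j=U$, so the function field of $W/U$ is the compositum of those of $W/K_i$ and $W/K_j$. Castelnuovo's inequality \cite[Theorem 3.11.3]{Stich} gives $g_U\leq d_ig_{K_i}+d_jg_{K_j}+(d_i-1)(d_j-1)$, or equivalently
\[
e(U)\leq e(K_i)+e(K_j)+2d_id_j\abs U.
\]
Since $d_i,d_j\geq 2$, each of $e(K_i)$ and $e(K_j)$ is at most $(g-1)d_id_j\abs U$. Hence both $e(U)$ and $e(U)-e(K_i)$ are at most $2gd_id_j\abs U$. Taking $j=1$ if $i\neq 1$, and $j=2$ if $i=1$, we get
\begin{equation}\label{equ:Castelnuovo}
e(U)\leq 2gd_1d_2\abs U\qquad\text{and}\qquad\varphi(K_i\sm U)\leq 2gd_1d_k\abs U\quad\text{for all }i.
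\end{equation}

{\bf Step II:} {\it The subgroup $M:=K_k^\circ=H_1^\circ\cap\dots\cap H_{k-1}^\circ$ has $g_M\leq 1$.}
Put $P:=K_1\cdots K_k$ and $D:=\prod_{j\neq k-1}d_j$, so that $D\geq 2^{k-3}d_1d_k$. By Lemma \ref{lem:product}, $\abs G\geq\abs P\geq 2D\abs U$. As $H_i$ contains $K_j$ for all $j\neq i$, the same lemma gives $\abs{H_i}\geq D\abs U$ for $i<k$. Thus \eqref{equ:support} shows that
\[
\min\{s(\tau),\abs P/2\}\geq D\abs U\qquad\text{for all }\tau\notin M.
\]
Suppose $g_M\geq 2$. Apply Proposition \ref{prop:key} to $K_1,\dots,K_k$ and $\cT:=G\sm M$. By Lemma \ref{lem:Hurwitz}.(1) and \eqref{equ:Castelnuovo}, we obtain
\[
D\Bigl(\frac1{42}-\frac{e(U)}{\abs G}\Bigr)\leq 4kgd_1d_k.
\]
Since $De(U)/\abs G\leq gd_1d_k$, it follows that $D\leq 42(4k+1)gd_1d_k$, contradicting \eqref{equ:k-large}.

{\bf Step III:} {\it The subgroup $M\cap H_k$.}
By \eqref{equ:Castelnuovo}, $g_U\leq gd_1d_2+1$. Hence \eqref{equ:k-large} and Lemma \ref{lem:product} give
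\[
84g_U+936\leq(84g+255)d_1d_2<2^{k-3}d_1d_2\leq[H_k:U].
\]
Lemma \ref{lem:lifting}, with $V=K_k$ and $H=H_k$, now shows that $g_{M\cap H_k}\leq 1$. Since also $[H_k:M\cap H_k]\geq[H_k:U]>60$, the tuple is standard.
\end{proof}

\section{Indecomposable factors of a covering of bounded genus}\label{sec:maximal}

Pairwise coprime subgroups need not satisfy the hypotheses of Theorem \ref{thm:irredundant}, since two of them may already intersect in $U$. In this section we show that nevertheless almost all indecomposable coverings through which $W/U\ra Y$ factors have a Galois closure of genus at most $1$. Throughout the section, $g\geq 1$ is an integer and $U\leq G$ is a subgroup with $g_U\leq g$.

\begin{prop}\label{prop:maximal}
There is a constant $r_g$, depending only on $g$, such that $U$ lies in at most $r_g$ maximal subgroups $H$ of $G$ with $g_{H^\circ}\geq 2$.
\end{prop}

The proof uses two lemmas. The first disposes of subgroups of bounded index.

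\begin{lem}\label{lem:small-index}
For every positive integer $D$, the number of subgroups $H$ with $U\leq H\leq G$ and $[G:H]\leq D$ is bounded by a constant $b(g,D)$.
\end{lem}

\begin{proof}
Put $n:=[G:U]$, and let $B$ be the union of the branch loci of the coverings $W/H\ra Y$ for all such $H$. Over a branch point of $W/H\ra Y$, the curve $W/U$ has at most $n-[H:U]\leq n-n/D$ points. The Riemann--Hurwitz formula for $W/U\ra Y$ therefore gives $\abs B\,n/D\leq 2g-2+2n\leq 2gn$, so $\abs B\leq 2gD$. As $Y$ has genus at most $g$, the group $\pi_1(Y\sm B)$ is generated by $2g(D+1)$ elements. This bounds the number of isomorphism classes of the coverings $W/H\ra Y$, and each class arises from at most $D$ subgroups $H$.
\end{proof}

The second lemma says that a small set cannot contain many maximal subgroups of comparable size.

\begin{lem}\label{lem:union}
Let $\ell,m\geq 1$ be real numbers, and let $\Sigma\subseteq G$ satisfy $\abs\Sigma\leq\ell m$. Then $\Sigma$ contains at most $4\ell\cdot2^{2\ell^2}$ maximal subgroups $H$ of $G$ with $m\leq\abs H<2m$ and $[G:H]>2\ell^2$.
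\end{lem}

\begin{proof}
Let $L_1,\dots,L_r$ be these subgroups, with $r\geq1$. By the Cauchy--Schwarz inequality,
\[
\sum_{i,j}\abs{L_i\cap L_j}\geq\frac{(rm)^2}{\abs\Sigma}\geq\frac{r^2m}{\ell}.
\]
So we may assume that $\sum_j\abs{L_1\cap L_j}\geq rm/\ell$. As each term is less than $2m$, at least $r/(4\ell)$ indices $j$ satisfy $\abs{L_1\cap L_j}\geq m/(2\ell)$.

Let $\Omega\subseteq G/L_1$ be the set of cosets which contain at least $m/(2\ell)$ elements of $\Sigma$. Then $\abs\Omega\leq 2\ell^2<[G:L_1]$. For $j$ as above and $x\in L_j$, the coset $xL_1$ contains $x(L_1\cap L_j)\subseteq\Sigma$. Thus the $L_j$-orbit of the trivial coset is a subset of $\Omega$. Its setwise stabilizer is a proper subgroup containing $L_j$, and hence equals $L_j$. Distinct indices $j$ therefore give distinct subsets of $\Omega$, so that $r/(4\ell)\leq 2^{2\ell^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:maximal}]
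Choose an integer $t>1344g$ such that $\ell:=(3/2)^{t-1}\geq 2688gt$, and put $D:=\lceil 8\ell^2\rceil$. By Lemma \ref{lem:small-index}, it suffices to bound the cardinality of the set $\cH$ of maximal subgroups $H\geq U$ with $g_{H^\circ}\geq 2$ and $[G:H]>D$. We may assume that $\cH$ is nonempty, so that $e(U)\leq 2g\abs G/D\leq\abs G/84$. Put $w:=\varphi/\abs G$. By Lemma \ref{lem:Hurwitz}.(1),
\begin{equation}\label{equ:mass}
w(U\sm H^\circ)\geq\frac1{84}\qquad\text{for all }H\in\cH.
\end{equation}
Any two distinct members of $\cH$ generate $G$. So if $P$ is a product of members $L_i$ of $\cH$, not all equal, then Proposition \ref{prop:key} and \eqref{equ:RH-bound} give
\begin{equation}\label{equ:key-maximal}
\sum_{\tau\in U}w(\tau)\min\{s(\tau),\abs P/2\}\leq 4g\sum_i\abs{L_i}.
\end{equation}
For each power $m$ of $2$, put $\cH_m:=\{H\in\cH: m\leq\abs H<2m\}$.

{\bf Step I:} {\it At most $4t$ of the sets $\cH_m$ are nonempty.}
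Otherwise, by choosing from every second nonempty set, we find $L_0,\dots,L_{2t}\in\cH$ with $\abs{L_{j+1}}\leq\abs{L_j}/2$. For $t\leq j\leq 2t$ put $P_j:=L_jL_{j-1}\cdots L_t$, which is a union of cosets $xL_t$. If $P_{j+1}=P_j$, then $P_j$ is invariant under left multiplication by both $L_j$ and $L_{j+1}$, and hence equals $G$. Since $[G:L_t]>D\geq t$, it follows that $\abs{P_{2t}}\geq t\abs{L_t}$. For $\tau\notin L_0^\circ$, \eqref{equ:support} gives $s(\tau)\geq\abs{L_0}\geq 2^t\abs{L_t}$. Hence \eqref{equ:mass} and \eqref{equ:key-maximal} yield
\[
\frac1{84}\cdot\frac{t\abs{L_t}}2\leq 4g\sum_{j=t}^{2t}\abs{L_j}\leq 8g\abs{L_t},
\]
contradicting $t>1344g$.

It remains to bound $r:=\abs{\cH_m}$ for a fixed $m$. By Lemma \ref{lem:union}, a subset of $G$ of cardinality at most $2\ell m$ contains at most $c:=8\ell\cdot2^{8\ell^2}$ members of $\cH_m$. We may assume $r>c$.

{\bf Step II:} {\it Some product $P$ of $t$ members of $\cH_m$ has $\abs P\geq\ell m$.}
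For $i\leq t$, we construct a product $P_i$ of $i$ members with $\abs{P_i}\geq(3/2)^{i-1}m$. Any member serves as $P_1$. If $\abs{P_i}\geq\ell m$, then any further factor will do. Otherwise consider
\[
\Sigma:=\{x\in G:\abs{xP_i\cap P_i}>\abs{P_i}/2\}.
\]
Since $\sum_{x\in G}\abs{xP_i\cap P_i}=\abs{P_i}^2$, we have $\abs\Sigma\leq 2\abs{P_i}\leq 2\ell m$. As $r>c$, some $H\in\cH_m$ contains an element $x\notin\Sigma$. Then $P_{i+1}:=HP_i$ contains $P_i\cup xP_i$, and so has at least $3\abs{P_i}/2$ elements.

{\bf Step III:} {\it Bounding $r$.}
The factors of $P$ are not all equal, since $\abs P\geq 2m$. Thus \eqref{equ:key-maximal} gives
\begin{equation}\label{equ:comparable}
\sum_{\tau\in U}w(\tau)\min\{s(\tau),\ell m/2\}\leq 8gtm.
\end{equation}
Let $\nu(\tau)$ be the number of $H\in\cH_m$ with $\tau\notin H^\circ$. By \eqref{equ:mass}, $\sum_{\tau\in U}w(\tau)\nu(\tau)\geq r/84$. We split this sum according to the size of $s(\tau)$.

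By \eqref{equ:comparable}, the elements $\tau\in U$ with $s(\tau)\geq\ell m/2$ have total weight at most $16gt/\ell\leq 1/168$. So they contribute at most $r/168$.

Suppose $s(\tau)<\ell m/2$ and $\nu(\tau)>0$, and put $S:=G\sm A_U(\tau)$. For each of the $\nu(\tau)$ subgroups $H$ in question, $S$ contains a left coset of $H$. These cosets have at least $m$ elements each, so some $x\in S$ lies in at least $\nu(\tau)/\ell$ of them. The corresponding subgroups lie in $x^{-1}S$, whence $\nu(\tau)\leq\ell c$. Since $s(\tau)\geq m$, the total weight of these elements $\tau$ is at most $8gt$ by \eqref{equ:comparable}.

Altogether $r/84\leq r/168+8gt\ell c$, so that $r\leq 1344gt\ell c$.
\end{proof}

\section{Proof of Theorem \ref{thm:coprime}}\label{sec:proof}

We use Setup \ref{sec:setup}, fix $g\geq 1$, and put $q:=1020g$. By Proposition \ref{prop:maximal}, some of the coverings $f_i$ have a left factor of large degree whose Galois closure has genus at most $1$. The following proposition shows that a single such factor controls the whole tuple, and the lemma after it verifies the hypothesis on indices.

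\begin{prop}\label{prop:one-factor}
Let $k\geq 2$, and let $H_1,\dots,H_k$ be proper subgroups, any two of which generate $G$, such that $g_U\leq g$. Assume that $g_{H_1^\circ}\leq 1$, and that $[H_a:H_a\cap H_1]>q$ for all $a\neq 1$. Then $(H_1,\dots,H_k)$ is standard.
\end{prop}

\begin{lem}\label{lem:long-orbits}
Let $H$ be a maximal subgroup of $G$ with $g_{H^\circ}\leq 1$ and $[G:H]>q^2$. If $L\leq G$ lies in no conjugate of $H$, then $[L:L\cap H]>q$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:coprime}]
Put $N_g:=r_g+b(g,q^2)+3$. For each $i$ choose a maximal subgroup $H_i'\geq H_i$. By coprimality, $H_a$ lies in no conjugate of $H_i'$ for $a\neq i$, and in particular the $H_i'$ are distinct. By Proposition \ref{prop:maximal} and Lemma \ref{lem:small-index}, we may assume that $H_1',H_2',H_3'$ satisfy the hypotheses of Lemma \ref{lem:long-orbits}. Hence
\begin{equation}\label{equ:indices}
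[H_a:H_a\cap H_i]\geq[H_a:H_a\cap H_i']>q\qquad\text{for }i\leq 3\text{ and }a\neq i.
\end{equation}
Proposition \ref{prop:one-factor} shows that $(H_1',H_2,\dots,H_k)$ is standard. So all but at most one of its members $H$ have $g_{H^\circ}\leq 1$, and we may assume that $H_2$ is among them. In view of \eqref{equ:indices}, the proposition now applies to $(H_2,H_1,H_3,\dots,H_k)$, and shows that this tuple is standard.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:long-orbits}]
The group $\Gamma:=G/H^\circ$ acts faithfully and primitively on $G/H$. By Remark \ref{rem:low-genus}.(3), it has an abelian normal subgroup $B\neq 1$ of index at most $6$ which is generated by two elements. By primitivity, $B$ is regular and elementary abelian. Thus $G/H$ is an affine space of dimension at most $2$ over $\mathbb F_p$ for a prime $p>q$, and $\Gamma$ acts on it by affine maps, with $B$ as the group of translations.

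If the image of $L$ in $\Gamma$ met $B$ trivially, then it would have order at most $6$, and hence would fix the barycenter of each of its orbits. But $L$ has no fixed point on $G/H$. So some element of $L$ acts as a nontrivial translation, and all orbits of $L$ have length at least $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one-factor}]
Let $I$ be maximal among the subsets of $\{1,\dots,k\}$ which contain $1$ and for which $W/H_I^\circ$ has genus at most $1$. Put $V:=H_I$ and $M_0:=V^\circ$. We claim that $\abs I\geq k-1$.

Assume on the contrary that $a,b\notin I$ are distinct, with $\abs{H_a}\geq\abs{H_b}$. By the maximality of $I$, the normal subgroup $M_1:=M_0\cap H_a^\circ$ has $g_{M_1}\geq 2$. Put $\cT:=M_0\sm M_1$. Note that $U\leq V\leq H_1$, and that $[G:H_1]\geq[H_a:H_a\cap H_1]>q$. Hence the two parts of Lemma \ref{lem:Hurwitz} give
\begin{equation}\label{equ:lower}
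\varphi(\cT\cap U)\geq\varphi(U\sm M_1)-\varphi(V\sm M_0)\geq\frac{\abs G}{42}-(2g-2)\abs U-2\abs V\geq\abs G\Bigl(\frac1{42}-\frac{2g}q\Bigr).
\end{equation}
On the other hand $\cT\subseteq V$, so for $i\in\{a,b\}$ the bound \eqref{equ:RH-bound} gives
\begin{equation}\label{equ:upper}
\varphi\bigl((\cT\cap H_i)\sm U\bigr)\leq\varphi\bigl((V\cap H_i)\sm U\bigr)\leq 2g\abs{H_1\cap H_i}\leq\frac{2g}q\abs{H_a}.
\end{equation}
Apply Proposition \ref{prop:key} to $H_a$, $H_b$, and $\cT$. Since $H_b\not\leq H_a$, we have $\abs{H_aH_b}\geq 2\abs{H_a}$. Moreover $s(\tau)\geq\abs{H_a}$ for all $\tau\in\cT$, by \eqref{equ:support}. Thus \eqref{equ:lower} and \eqref{equ:upper} yield
\[
\frac1{42}-\frac{2g}q\leq\frac{8g}q,
\]
that is, $q\leq 420g$. This contradiction proves the claim.

After renumbering $H_2,\dots,H_k$, we may assume $\{1,\dots,k-1\}\subseteq I$. Then $M:=K_k^\circ$ contains $M_0$, so that $g_M\leq 1$. Furthermore,
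\[
[H_k:M\cap H_k]\geq[H_k:U]\geq[H_k:H_k\cap H_1]>q\geq 84g+936.
\]
By Lemma \ref{lem:lifting}, $g_{M\cap H_k}\leq 1$, so the tuple is standard.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples concern Theorem \ref{thm:rational}, and the last two concern Theorem \ref{thm:Helly}.

\begin{exam}
Let $n_1,\dots,n_{k-1}$ be distinct primes with product $n\geq 5$, let $f_i=x^{n_i}$ for $i<k$, and let $f_k=x(x-1)^n$. The monodromy group of $f_k$ is transitive of degree $n+1$ and contains an $n$-cycle and a transposition, so it is $S_{n+1}$. The $f_i$ are indecomposable of distinct degrees, and hence pairwise coprime. Thus for every $k$, the Galois closure of the last function in case (1) can have genus greater than $1$.
\end{exam}

\begin{exam}\label{exam:Klein}
Let $W$ be the Klein quartic, and $G=\operatorname{PSL}_2(7)$ its automorphism group. A subgroup of order $3$ has a quotient of genus $1$, and lies in a member of each of the three conjugacy classes of maximal subgroups of $G$. These give pairwise coprime rational functions of degrees $7$, $7$, and $8$ whose fiber product has a component of genus at most $1$. Each of them has the Galois closure $W$, which has genus $3$. Hence $N_1\geq 4$.
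\end{exam}

\begin{exam}
Let $X_i\ra\mP^1$ be the double covering branched over $i$ and $\infty$, for $i=1,2,\dots$. The fiber product of any $j$ of these is irreducible of genus $\gamma_j=1+2^{j-2}(j-3)$. So $h_g$ cannot be replaced by a number smaller than the least $j$ with $\gamma_j>g$. This is $4$ for $g=1$, and it is $\log_2g+O(\log\log g)$ as $g\to\infty$.
\end{exam}

\begin{exam}
Let $\omega$ be a primitive cube root of unity and $W=\mC/\mZ[\omega]$. Let
\[
G=\bigl(W[2]\rtimes\langle\omega\rangle\bigr)\times\bigl(W[1-\omega]\rtimes\langle-1\rangle\bigr)\cong A_4\times S_3
\]
act on $W$ in the natural way. Let $H_1,H_2$ be the preimages in $G$ of two distinct subgroups of order $3$ of $A_4$, and $H_3,H_4$ the preimages of two distinct subgroups of order $2$ of $S_3$. The intersection of any three of the $H_i$ contains an element with nontrivial linear part, and so has a quotient of genus $0$. The intersection of all four is trivial. Hence $h_0$ cannot be replaced by $3$.
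\end{exam}

\begin{thebibliography}{99}

\bibitem{AZ} R.~M. Avanzi and U.~M. Zannier, \emph{Genus one curves defined by separated variable polynomials and a polynomial Pell equation}, Acta Arith. \textbf{99} (2001), 227--256.

\bibitem{BKN} A.~Behajaina, J.~K\"onig, and D.~Neftin, \emph{The Davenport--Lewis--Schinzel problem on the reducibility of $f(X)-g(Y)$}, arXiv:2603.27728.

\bibitem{BF} M.~Besier and D.~Festi, \emph{Rationalizability of square roots}, arXiv:2006.07121.

\bibitem{BT} Yu.~F. Bilu and R.~F. Tichy, \emph{The Diophantine equation $f(x)=g(y)$}, Acta Arith. \textbf{95} (2000), 261--288.

\bibitem{DS} M.~Domokos and E.~Szab\'o, \emph{Helly dimension of algebraic groups}, arXiv:0911.0404.

\bibitem{EH} P.~Erd\H os and H.~Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

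\bibitem{FH} D.~Festi and A.~Hochenegger, \emph{Rationalizability of field extensions with a view towards Feynman integrals}, arXiv:2106.05621.

\bibitem{Fried} M.~D. Fried, \emph{On a theorem of Ritt and related Diophantine problems}, J. Reine Angew. Math. \textbf{264} (1973), 40--55.

\bibitem{Gur} R.~M. Guralnick, \emph{The genus of a permutation group}, in: Groups, combinatorics and geometry (Durham, 1990), London Math. Soc. Lecture Note Ser. \textbf{165}, Cambridge Univ. Press, 1992, 351--363.

\bibitem{GT} R.~M. Guralnick and J.~G. Thompson, \emph{Finite groups of genus zero}, J. Algebra \textbf{131} (1990), 303--341.

\bibitem{NZ} D.~Neftin and M.~E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv preprint, 2024.

\bibitem{Ol1} J.~E. Olson, \emph{Sums of sets of group elements}, Acta Arith. \textbf{28} (1975), 147--156.

\bibitem{Ol2} J.~E. Olson, \emph{On the sum of two sets in a group}, J. Number Theory \textbf{18} (1984), 110--120.

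\bibitem{Pak1} F.~Pakovich, \emph{On algebraic curves $A(x)-B(y)=0$ of genus zero}, Math. Z. \textbf{288} (2018), 299--310.

\bibitem{Pak2} F.~Pakovich, \emph{On rational functions whose normalization has genus zero or one}, arXiv:1609.03482.

\bibitem{Pak3} F.~Pakovich, \emph{Lower bounds for genera of fiber products}, arXiv:2201.08231.

\bibitem{Ritt} J.~F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. \textbf{23} (1922), 51--66.

\bibitem{Stich} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Grad. Texts in Math. \textbf{254}, Springer, 2009.

\end{thebibliography}

\end{document}
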